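# The Exact Multiplexing Gain Region of Wyner's Symmetric Network with Random User Activity and Heterogeneous Delay Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikbakht, Wigger, Shamai, Gorce and Poor bounded the per-user multiplexing gain (MG) region of interference networks with random user activity and mixed-delay traffic. Each user is active with probability $\rho$, an active user has delay-sensitive data with probability $\rho_f$, and only delay-tolerant data may use the $D$ rounds of cooperation. We determine this region exactly for Wyner's symmetric network with transmitter and receiver cooperation, when every active user has delay-tolerant data. The result covers every $D\ge2$. It holds for all nondegenerate channel gains if $D$ is even, and for almost all gains if $D$ is odd. Neither of the earlier bounds is tight: delay-sensitive traffic does reduce the sum MG, but the penalty is of order $\rho^{2D+2}$ rather than $\rho^{D}$. For unlimited cooperation we also determine the regions of the Wyner and hexagonal networks under both arrival models, with and without transmitter cooperation.

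## I. Introduction

Devices in an Internet of Things network wake up sporadically and generate two kinds of traffic. Delay-tolerant (eMBB) messages can wait while neighboring transmitters (Txs) and receivers (Rxs) cooperate. Delay-sensitive (URLLC) messages cannot. We ask how much eMBB throughput must be given up to guarantee a fixed rate to every URLLC message.

### A. Random User Activity

Cellular networks with randomly active users and a single traffic class were studied, for example, in [5]. Mixed-delay traffic was introduced into this setting in [3]. That work finds the MG region of Wyner's soft-handoff network with unlimited Rx-cooperation, and gives inner bounds for the symmetric and hexagonal networks.

The closest works are [1] and its conference version [2], which add Tx-cooperation and limit the number of rounds to $D$. For Wyner's symmetric network under Model 1 (defined below) and even $D$, the bounds of [1, Theorems 1 and 2] both have the form

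$$
S^{(U)}\le\frac{\rho\rho_f}{2},\qquad S^{(e)}+(1+\mu)S^{(U)}\le\rho-\frac{(1-\rho)\rho^{D+2}}{1-\rho^{D+2}}. \tag{1}
$$

Here $S^{(U)}$ and $S^{(e)}$ are the URLLC and eMBB per-user MGs, so $\mu$ is the penalty on the sum MG. The outer bound has $\mu=0$. The inner bound, after simplification, has

$$
\mu=\mu_0\triangleq\frac{(2-\rho_f)(1-\rho)^2\rho^{D}}{(1-\rho^{D+2})\big(1-(1-\rho_f)^2\rho^{D+2}\big)}.
$$

The bounds meet only for $\rho=1$ or $D\to\infty$.

### B. Heterogeneous Delay Traffic

When all users are active and the cooperation rates are large, [4] shows that URLLC traffic need not reduce the sum MG of Wyner's symmetric network. The scheme precancels eMBB interference at the URLLC Txs, and we reuse this idea.

For a single traffic class, limited cooperation ranges and rounds were studied in [6], [7]. From these works we take periodic silencing, and the converse technique of reconstructing the remaining signals from a subset of the outputs.

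### C. Contributions of this Work

- We prove that the fundamental region is (1) with
$$
\mu=\mu^\star\triangleq\frac{(1-\rho)^2\rho^{2D+2}}{(1-\rho^{D+2})\big(1-(1-\rho_f)\rho^{D+2}\big)} \tag{2}
$$
(Theorem 1). Since $0<\mu^\star\le\rho^{D+2}\mu_0$, this improves both bounds of [1].
- We find the largest sum MG for every realization of the activity and arrival pattern (Theorem 2).
- We remove the assumption that $D$ is even. This uses real interference alignment [8], [9] and an algebraic version of the channel pairing in ergodic alignment [10].
- For $D=\infty$ we determine the regions in all the other settings of [1] (Theorems 3–5). One of them corrects an outer bound stated there.

### D. Organization

Section II gives the model, and Sections III and IV give the coding schemes. Sections V and VI state the results for the two networks. Section VII lists what remains open. The converses and the longer proofs are in the appendices.

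### E. Notation

We write $[a,b]=\{a,\dots,b\}$ and $L=D+2$. The principal submatrix of the channel matrix $\mathsf H$ on a set $\mathcal I$ is $\mathsf H_{\mathcal I}$, and $\Delta_{\mathcal I}=\det\mathsf H_{\mathcal I}$. The $j$-th unit vector is $\mathbf e_j$.

## II. Message Arrival and Communication Model

We use the model of [1], with $0<\rho<1$ and $0<\rho_f\le1$. There are $K$ Tx/Rx pairs, called users. Independently of the others, each user is active with probability $\rho$, and an active user has a URLLC message with probability $\rho_f$.

- *Model 1:* every active user has an eMBB message.
- *Model 2:* only the active users without a URLLC message have an eMBB message.

All terminals know this pattern. Messages are independent and uniform. Inactive users neither transmit nor cooperate. Over a block of length $n$, Rx $k$ observes

$$
Y_k^n=\sum_j h_{k,j}X_j^n+Z_k^n ,
$$

where the noise is i.i.d. standard Gaussian and each input has block power at most $P$. The real gain $h_{k,j}$ from Tx $j$ to Rx $k$ is fixed, and it vanishes unless $j=k$ or the two users are neighbors.

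Active neighbors cooperate over links of unlimited capacity, for $t$ rounds at the Txs and $s$ rounds at the Rxs, where $t+s=D$. Counting hops along active users, this amounts to three rules:

- Tx $k$ encodes the set $\mathcal W_k$, which consists of its own URLLC message, if any, and all eMBB messages within $t$ hops.
- The URLLC message $M_k^{(U)}$ is decoded from $Y_k^n$ alone.
- The eMBB message of user $k$ is decoded from the outputs within $s$ hops.

All URLLC messages have the same rate, which does not depend on the pattern. The eMBB rates may depend on both the user and the pattern. Rates are achievable if the error probability vanishes as $n\to\infty$.

**Definition 1.** The MG of a rate is the limit of its ratio to $\frac12\log P$. Let $r$ be the MG of the URLLC rate, and put $S^{(U)}=\rho\rho_f r$. Let $S^{(e)}$ be the expected sum of the eMBB MGs divided by $K$. The limits $P\to\infty$ and then $K\to\infty$ are taken along the same sequences for both quantities.

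The *fundamental region* $\mathcal S_i^\star(D)$ is the closure of the set of achievable pairs $(S^{(U)},S^{(e)})$ under Model $i$, over all splits $t+s=D$. We write $\mathcal S^\star_{i,\mathrm{Rx}}(D)$ for the region with $t=0$. The value $D=\infty$ means that the number of rounds is unlimited.

A *subnet* is a connected component of the active users. Different subnets neither interfere nor cooperate.

The gains are *nondegenerate* if $h_{k,j}\neq0$ for all neighbors $j,k$, and $\Delta_{\mathcal I}\ne0$ for all connected sets $\mathcal I$. This holds for Lebesgue almost all gains, and we assume it throughout. Joint decoding at full MG, as used in [1], also needs such a condition.

In *Wyner's symmetric network* the neighbors of user $k$ are $k-1$ and $k+1$. We number the users of each of its subnets $1,\dots,\ell$. In the *hexagonal network* the users are cells of the hexagonal tiling, and all but $o(K)$ of them have six neighbors.

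## III. Coding Schemes with both Tx- and Rx-Cooperation

### A. A Basic Scheme on a Block

Consider Wyner's network under Model 1, with $1\le t\le s$.

**Lemma 1.** Let $\mathcal B=[1,b]$ be a set of $b\le D+1$ consecutive active users. For each $j\in\mathcal B$ there is an eMBB message that is known to the Txs in $[j-1,j+1]\cap\mathcal B$ and whose decoder sees all outputs of $\mathcal B$.

*Proof:* Let $m$ be the point of $[t+1,s+1]$ nearest to $j$. All of $[1,D+1]$ is within distance $s$ of $m$.

If $m=j$, then $[j-1,j+1]$ is within distance $t$ of $m$. Otherwise $[j-1,j+1]\cap\mathcal B$ lies in $[1,t+1]$ with $m=t+1$, or in $[s+1,D+1]$ with $m=s+1$. It is again within distance $t$ of $m$.

Take the message of user $\min\{m,b\}$, who is at least as close as $m$ to every point of $\mathcal B$. ∎

Suppose the Txs adjacent to $\mathcal B$ are silent. Let $\mathcal F\subseteq\mathcal B$ be a set of URLLC users, no two of them adjacent. Take independent Gaussian streams $u_j$, $j\in\mathcal B$, whose power is a suitable constant times $P$, and send

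$$
X_j=u_j\quad(j\notin\mathcal F),\qquad X_k=u_k-h_{k,k}^{-1}\sum_{j\in\mathcal B,\ |j-k|=1}h_{k,j}u_j\quad(k\in\mathcal F).
$$

Each Rx $k\in\mathcal F$ observes $u_k$ without interference, so this stream carries its URLLC message. For $j\notin\mathcal F$, the stream $u_j$ carries a part of the message given by Lemma 1. The decoder of that message recovers $u_j$ by inverting $\mathsf H_{\mathcal B}$. Every stream has MG 1, so the block has sum MG $b$ for every choice of $\mathcal F$.

For $t=1$, the essential change from [1] is that the streams of Txs $1$ and $D+1$ carry data of users $2$ and $D$. This removes all restrictions on the positions of the URLLC users inside a block.

### B. Streams of Multiplexing Gain One Half

Let $\xi=(\xi_1,\dots,\xi_N)$ be the gains of a subnet, or coordinates related to them by a birational map over $\mathbb Q$. Let $\sigma$ be the automorphism of the field $\mathbb F=\mathbb Q(\xi)$ that changes the signs of a fixed nonempty subset of the $\xi_i$.

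Put $\delta a=a-\sigma a$, and call $a$ *invariant* if $\delta a=0$. The invariant elements form a field, and $\delta$ is linear over it.

**Lemma 2.** Consider the noiseless network $\mathbf Y=\mathsf H\mathbf X$ over $\mathbb F$, with input $\mathbf X=\sum_i u_i\mathbf v_i$. The vectors $\mathbf v_i$ are fixed, and the symbols $u_i$ are arbitrary invariant elements. Suppose each stream $i$ is assigned to a message such that:

- all Txs in the support of $\mathbf v_i$ know this message; and
- $u_i$ is a function of the entries of $\mathbf Y$ seen by the decoder of this message.

Then, for almost all gains, all streams simultaneously achieve MGs arbitrarily close to $1/2$ on the Gaussian network.

*Proof:* See Appendix A. ∎

### C. Adaptation to Random Arrivals

**Proposition 1.** Consider a subnet $[1,\ell]$ of Wyner's network under Model 1, with $1\le t\le s$. For every URLLC pattern, $r=1/2$ is achievable together with the sum MG

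$$
\ell-\frac12\left(\Big\lfloor\frac{\ell}{L}\Big\rfloor+\Big\lfloor\frac{\ell+1}{L}\Big\rfloor\right). \tag{3}
$$

This holds for all nondegenerate gains if $D$ is even, and for almost all gains if $D$ is odd.

*Proof:* For even $D$, use two phases of equal length.

- In Phase 1, silence the users $j\equiv0\pmod L$, which are even, and let $\mathcal F$ consist of the odd URLLC users.
- In Phase 2, silence the users $j\equiv-1\pmod L$, which are odd, and let $\mathcal F$ consist of the even URLLC users.

All resulting blocks have at most $D+1$ users, so the basic scheme gives (3). For odd $D$, see Appendix B. ∎

**Proposition 2.** Let $D=\infty$. In either network and for almost all gains, every $r\le1/2$ is achievable. It is achievable together with sum MG $|\mathcal C|$ in each subnet $\mathcal C$ that has an eMBB message.

*Proof:* Let $\sigma$ negate the direct gains $h_{k,k}$. Send $\mathbf X=\mathbf u+\mathsf H_{\mathcal C}^{-1}\mathbf w$, where $\mathbf u$ and $\mathbf w$ have invariant entries. Then $\delta Y_k=2h_{k,k}u_k$, so $u_k$ needs no cooperation and can carry a URLLC message. Moreover $\mathbf w=\mathbf Y-\mathsf H_{\mathcal C}\mathbf u$.

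Assign all remaining streams to one eMBB message, and apply Lemma 2. Any unused URLLC rate can go to the same message. If the subnet has no eMBB message, set $\mathbf w=0$. ∎

## IV. Coding Schemes with only Rx-Cooperation

Now let $t=0$. Call an active user *exposed* if it has a URLLC neighbor. Let $d_k$ be the total MG of the messages of user $k$. For $D=\infty$ and $r\le1/2$, we show that all users with an eMBB message can simultaneously attain

$$
d_k=1-r\cdot\mathbb 1\{k\text{ is exposed}\}. \tag{4}
$$

For $r=0$, the decoders simply invert the channel matrix of the subnet. By time-sharing, it remains to treat $r=1/2$.

### A. Wyner's Network

In Phase 1, the odd URLLC users send their URLLC messages and their neighboring Txs are silent. All other users send their eMBB messages, if they have any. Phase 2 does the same for the even URLLC users. An exposed user is silenced in exactly one phase, so channel inversion gives (4).

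For finite even $D$, also silence the users $j\equiv0\pmod L$ in Phase 1 and $j\equiv-1\pmod L$ in Phase 2. Each remaining Rx then sees its whole block and can invert it. The same silencing works for $r=0$. For every $r$, the loss in a subnet relative to (4) is therefore at most the term subtracted in (3).

### B. General Networks

Let $\sigma$ negate the direct gains. Exposed users send $X_k=u_k$, and the others send $X_k=u_k+h_{k,k}^{-1}w_k$, with invariant $u_k$ and $w_k$. The stream $u_k$ carries the URLLC message of user $k$ if there is one. The user's other streams carry its eMBB message, or are zero if it has none.

All active neighbors of a URLLC user $z$ are exposed, so $\delta Y_z=2h_{z,z}u_z$. An eMBB decoder obtains $X_k$ by inversion, and then $u_k=(X_k+\sigma X_k)/2$ and $w_k$. Lemma 2 gives (4) for almost all gains.

## V. The Symmetric Wyner Network

### A. Results with both Tx- and Rx-Cooperation

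In Theorems 1 and 2, the gains are arbitrary nondegenerate gains if $D$ is even. If $D$ is odd, the achievability parts exclude a null set of gains.

**Theorem 1 (Exact Region, Model 1).** For every $D\ge2$, the region $\mathcal S_1^\star(D)$ is the set of nonnegative pairs satisfying $S^{(U)}\le\rho\rho_f/2$ and

$$
S^{(e)}+\left(1+\frac{(1-\rho)^2\rho^{2D+2}}{(1-\rho^{D+2})\big(1-(1-\rho_f)\rho^{D+2}\big)}\right)S^{(U)}\le\rho-\frac{(1-\rho)\rho^{D+2}}{1-\rho^{D+2}}.
$$

Every split with $1\le t\le s$ achieves the whole region.

Theorem 1 is the average of a result for individual subnets. Call a subnet $[1,\ell]$ *critical* if $L$ divides $\ell+1$ and some multiple of $L$ in $[1,\ell]$ is a URLLC user.

**Theorem 2 (Exact Sum MG of a Subnet, Model 1).** For $D\ge2$ and $0\le r\le1/2$, the largest sum MG of a subnet $[1,\ell]$ is

$$
\ell-\Big\lfloor\frac{\ell}{L}\Big\rfloor-r\cdot\mathbb 1\{\text{the subnet is critical}\}. \tag{5}
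$$

The converse holds for every split, and every split with $1\le t\le s$ attains (5).

*Proof of Theorems 1 and 2:* See Appendix C. ∎

A critical subnet has at least $2D+3$ users, which explains the order of the penalty. To compare with [1], put $x=\rho^{D+2}$ and $a=1-\rho_f$. Then

$$
\frac{\mu^\star}{\mu_0}=x\cdot\frac{1-a^2x}{1-a^2x+a(1-x)}\le\rho^{D+2}.
$$

For $\rho=0.8$, $\rho_f=0.6$ and $D=10$, we have $\mu_0\approx6.5\cdot10^{-3}$ and $\mu^\star\approx3.3\cdot10^{-4}$.

**Theorem 3 (Model 2).** For almost all gains, $\mathcal S_2^\star(\infty)$ is the set of nonnegative pairs satisfying $S^{(U)}\le\rho\rho_f/2$ and

$$
S^{(e)}+(1-\eta)S^{(U)}\le\rho(1-\rho_f\eta), \tag{6}
$$

where $\eta=\big(\frac{1-\rho}{1-\rho\rho_f}\big)^2$. For even $D$ and each $S^{(U)}\le\rho\rho_f/2$, the largest $S^{(e)}$ is at most $(D/2+2)\rho^{D/2+2}$ below its value for $D=\infty$.

*Proof:* See Appendix D. ∎

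**Remark 1.** Theorem 4 and Corollary 2 of [1] imply $S^{(e)}\le\rho(1-\rho_f)$. By Theorem 3, this fails under the stated definitions when $\rho_f<1$ and $D$ is large. The argument in [1] treats URLLC users as inactive, but the model lets them cooperate. For example, at $r=0$ a subnet with one eMBB user and one URLLC user is a $2\times2$ multi-antenna link, which has MG 2.

### B. Results with only Rx-Cooperation

**Theorem 4.** Let $\theta=1-(1-\rho\rho_f)^2$. The regions $\mathcal S^\star_{1,\mathrm{Rx}}(\infty)$ and $\mathcal S^\star_{2,\mathrm{Rx}}(\infty)$ consist of the nonnegative pairs satisfying $S^{(U)}\le\rho\rho_f/2$ and, respectively,

$$
S^{(e)}+\Big(1+\frac{\theta}{\rho_f}\Big)S^{(U)}\le\rho, \tag{7}
$$

$$
S^{(e)}+\frac{(1-\rho_f)\theta}{\rho_f}S^{(U)}\le\rho(1-\rho_f). \tag{8}
$$

For even $D$ and each $S^{(U)}\le\rho\rho_f/2$, the largest $S^{(e)}$ is at most $\frac{(1-\rho^2)\rho^{D+1}}{2(1-\rho^{D+2})}$ below its value for $D=\infty$.

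*Proof:* See Appendix D. ∎

For example, take Model 1 with $\rho=0.8$, $\rho_f=0.6$, $D=10$ and the largest URLLC MG. The bounds plotted in [1] place the optimal $S^{(e)}$ between about $0.243$ and $0.368$. Theorem 4 places it between $0.251$ and $0.269$.

## VI. Hexagonal Network

**Theorem 5.** Let $D=\infty$. For almost all gains, each of the four regions of the hexagonal network consists of the nonnegative pairs satisfying $S^{(U)}\le\rho\rho_f/2$ and the inequality in the following table.

| | Model 1 | Model 2 |
|---|---|---|
| Tx- and Rx-cooperation | $S^{(e)}+S^{(U)}\le\rho$ | (6) |
| Only Rx-cooperation | (7) | (8) |

Here $\theta=1-(1-\rho\rho_f)^6$. The constant $\eta$ is the probability, on the infinite tiling under Model 2, that the subnet of a given URLLC user has no eMBB message.

*Proof:* See Appendix D. ∎

For this network, [1] gives only inner bounds, all restricted to $S^{(U)}\le\rho\rho_f/3$. For $\rho=0.8$ and $\rho_f=0.6$, the coefficient of $S^{(U)}$ in (7) is about $2.63$, compared with $3.86$ in [1]. Unlike the schemes of [1], ours rely on asymptotic alignment.

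## VII. Conclusions and Outlook

Under Model 1 with Tx- and Rx-cooperation, the MG region of Wyner's symmetric network is now determined for every $D\ge2$. The entire cost of URLLC traffic comes from the critical subnets.

For Model 2, and for Rx-cooperation alone, our results are exact only for $D=\infty$. For finite even $D$ they leave an exponentially small gap. Closing these gaps remains open, as does the hexagonal network with finite $D$.

## Appendix A: Proof of Lemma 2

We follow the method of [9] and use the extremality theorem of Kleinbock and Margulis [11] in the following form. Let $f_1=1,f_2,\dots,f_\nu$ be linearly independent real-analytic functions on $\mathbb R^N$. Then for almost every $\xi$ there is $\gamma>0$ such that

$$
\Big|\sum_i a_if_i(\xi)\Big|\ge\gamma\|\mathbf a\|_\infty^{-\nu}\qquad\text{for all nonzero }\mathbf a\in\mathbb Z^\nu. \tag{9}
$$

A birational map is a diffeomorphism outside a null set. It therefore suffices to treat almost every $\xi$.

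Choose a nonzero $g\in\mathbb Z[\xi]$ such that all entries of the vectors $g\mathsf H\mathbf v_i$ are integer polynomials. Let $E$ bound their degree in each variable. Fix an even integer $T$ and put $\nu=(T+E)^N$.

Exactly $T^N/2$ of the monomials with all exponents below $T$ are invariant. Let each $u_i$ be a combination of these monomials with integer coefficients in $[-Q,Q]$. Transmit the real vector $Q^{\nu+1}\mathbf X(\xi)$. Its entries are $O(Q^{\nu+2})$, so the power constraint permits $Q$ of order $P^{1/(2\nu+4)}$.

Each noiseless $gY_k$ is a combination of the $\nu$ monomials with exponents below $T+E$, with integer coefficients of size $O(Q)$. By (9), distinct values of $Y_k\in\mathbb F$ give received points whose distance is at least a constant times $Q$. Each noisy output thus reveals $Y_k\in\mathbb F$ with error probability $o(1)$ as $Q\to\infty$. By hypothesis, each decoder then recovers its symbols with error probability $o(1)$.

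Take the symbols independent and uniform, and use a separate random outer code for each stream. By Fano's inequality, each stream supports the rate $(1-o(1))\frac{T^N}{2}\log Q$. Its MG is $T^N/(2\nu+4)$, which tends to $1/2$ as $T\to\infty$. ∎

## Appendix B: Proof of Proposition 1 for Odd $D$

Here $D\ge3$ and $t<s$. Call the users $j\equiv0,-1\pmod L$ *border* users, and the others *inner* users. We send one stream of MG $1/2$ for every user and one more for every inner user. This gives (3).

Cut the subnet into the *segments* $[iL,iL+L-1]\cap[1,\ell]$. A *full* segment has $L$ users. We number them locally as $[0,D+1]$, so that its inner users are $[1,D]$. Any other segment has at most $D+1$ users and at most one border user.

### A. Choice of the Automorphism

Use the gains as coordinates, except that in each full segment we replace $h_{D,D}$ by $\Delta_{[1,D]}$. This change is birational, because

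$$
h_{D,D}=\frac{\Delta_{[1,D]}+h_{D,D-1}h_{D-1,D}\,\Delta_{[1,D-2]}}{\Delta_{[1,D-1]}}. \tag{10}
$$

Let $\sigma$ negate the direct gains that remain as coordinates, and fix all other coordinates. It has three properties.

**(P1)** In each full segment, $\Delta_{[1,D]}$ is invariant. This holds by construction.

**(P2)** All cross gains are invariant, and no direct gain is. Only $h_{D,D}$ needs checking. The determinant recursion gives $\sigma\Delta_{[1,i]}=(-1)^i\Delta_{[1,i]}$ for $i<D$. Since $D$ is odd, $\sigma$ negates the second term in the numerator of (10) and fixes the rest.

**(P3)** Let $\mathcal I\neq\emptyset$ be the set of inner users of a segment, and let $k$ be a border user of that segment. Then $\Delta_{\mathcal I\cup\{k\}}/\Delta_{\mathcal I}$ is not invariant. Indeed, this ratio equals the coordinate $h_{k,k}$, which $\sigma$ negates, plus a function of the other coordinates.

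### B. Encoding and URLLC Decoding

Let $\lambda$ be a coordinate negated by $\sigma$. For each inner user $j$, put

$$
\mathbf v_j=\lambda\mathbf e_j-\sum_{k\in[1,\ell],\ |k-j|\le1}\frac{\delta(\lambda h_{k,j})}{\delta h_{k,k}}\,\mathbf e_k .
$$

The fractions are invariant, because $\sigma$ negates every value of $\delta$. By (P2), the $k$-th entry of $\delta(\mathsf H\mathbf v_j)$ is $\delta(\lambda h_{k,j})-\delta(\lambda h_{k,j})=0$. So $\mathsf H\mathbf v_j$ is invariant.

With invariant symbols $u_k$ and $w_j$, send

$$
\mathbf X=\mathbf u+\mathbf x,\qquad \mathbf x=\sum_{j\text{ inner}}w_j\mathbf v_j .
$$

The vector $\mathbf y=\mathsf H\mathbf x$ is invariant, so $\delta Y_k=u_k\,\delta h_{k,k}$. Hence Rx $k$ obtains $u_k$ on its own. This stream carries the URLLC message of user $k$ if there is one, and a part of its eMBB message otherwise.

It follows that $y_k=Y_k-(\mathsf H\mathbf u)_k$ can be computed from $Y_{k-1},Y_k,Y_{k+1}$. Note also that $x_k$ is invariant for border users, while $\delta x_j=2\lambda w_j$ for inner users.

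### C. eMBB Decoding

*Claim.* In a segment with inner users $\mathcal I$, the values $y_{\mathcal I}$ determine $w_{\mathcal I}$. In a full segment, moreover, $y_{[1,D-1]}$ determines $w_1$, and $y_{[2,D]}$ determines $w_D$.

By linearity, it suffices to show that the symbols vanish when the stated values of $y$ do.

Suppose the segment has a left border user $0$ and inner users $[1,p]$, and that $y_1=\dots=y_{p-1}=0$. Then $\mathsf H_{[0,p]}\mathbf x_{[0,p]}=\alpha\mathbf e_0+\beta\mathbf e_p$, where

$$
\alpha=y_0-h_{0,-1}x_{-1},\qquad\beta=y_p-h_{p,p+1}x_{p+1}.
$$

Users $-1$ and $p+1$ are border users or lie outside the subnet, so $\alpha$ and $\beta$ are invariant. Cramer's rule gives

$$
\frac{\Delta_{[0,p]}}{\Delta_{[1,p]}}\,x_0=\alpha+(-1)^p\,\frac{h_{0,1}h_{1,2}\cdots h_{p-1,p}}{\Delta_{[1,p]}}\,\beta. \tag{11}
$$

*Full segments.* Here $p=D$, and the right side of (11) is invariant by (P1) and (P2). Since $x_0$ is invariant, (P3) forces $x_0=0$. Then $h_{0,1}x_1=\alpha$, so $x_1$ is invariant and $w_1=0$.

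Symmetrically, $y_{[2,D]}=0$ gives $x_{D+1}=0$ and $w_D=0$. If $y_{\mathcal I}=0$, both border values of $\mathbf x$ vanish. Then $\mathsf H_{\mathcal I}\mathbf x_{\mathcal I}=0$, so $\mathbf x_{\mathcal I}=0$ and $w_{\mathcal I}=0$.

*Other segments.* Suppose $y_{\mathcal I}=0$. If there is a border user, we may assume by symmetry that it is on the left. User $p+1$ lies outside the subnet, so $\beta=0$. Again (11) and (P3) give $x_0=0$. With or without a border user, we obtain $\mathsf H_{\mathcal I}\mathbf x_{\mathcal I}=0$ and hence $w_{\mathcal I}=0$. This proves the claim.

It remains to assign the streams $w_j$ to messages. In a segment that is not full, use Lemma 1. In a full segment, use the following assignment.

| Stream | Txs needed | Outputs needed | eMBB message of user |
|---|---|---|---|
| $w_1$ | $[0,2]$ | $[0,D]$ | $t$ |
| $w_j$, $1<j<D$ | $[j-1,j+1]$ | $[0,D+1]$ | the point of $[t+1,s]$ nearest to $j$ |
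| $w_D$ | $[D-1,D+1]$ | $[1,D+1]$ | $s+1$ |

In each row, the Txs are within distance $t$ of the chosen user, and the outputs are within distance $s$. Lemma 2 completes the proof. ∎

## Appendix C: Proofs of Theorems 1 and 2

### A. Normalized Entropies

This subsection applies to both networks, both models and all splits. For fixed $K$, the error probability must vanish for every pattern of positive probability. Fix such a pattern and a subnet, and let $\mathcal W$ be the set of its messages.

We round the signals to integers, as is usual in deterministic approximations [12]. From now on, $X_j$ and $Y_j$ denote $\lfloor X_j^n\rfloor$ and $\lfloor Y_j^n\rfloor$. For a collection $\mathcal A$ of these variables and of messages, put

$$
\bar H(\mathcal A)=\lim_{P\to\infty}\lim_{n\to\infty}\frac{H(\mathcal A)}{\frac n2\log P}.
$$

We pass to subsequences along which these finitely many limits exist. The function $\bar H$ obeys the usual entropy inequalities, and its value on a message is the MG of that message. We say that $\mathcal A$ *determines* $\mathcal A'$ if $\bar H(\mathcal A'\mid\mathcal A)=0$.

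An integer vector of length $n$ with mean square at most $v$ per entry has entropy at most $\frac n2\log\big(2\pi e(v+\frac1{12})\big)$. This gives three facts.

**(F1)** $\bar H(X_j)\le1$ and $\bar H(Y_j)\le1$.

**(F2)** Each variable appearing in $Y_k-\sum_jh_{k,j}X_j$ is determined by the others. Indeed, the mean square of this expression is bounded independently of $P$. So each variable differs from a rounded linear function of the others by an integer vector of entropy $O(n)$.

**(F3)** Each message is determined by the rounded outputs that its decoder sees. To see this, let $\mathbf V$ denote those outputs before rounding and $\mathbf Z$ their noise. The differential entropies satisfy $h(\mathbf V\mid\lfloor\mathbf V\rfloor)\le0$ and

$$
h(\mathbf V\mid\lfloor\mathbf V\rfloor,\mathcal W)=h(\mathbf Z)-H(\lfloor\mathbf V\rfloor\mid\mathcal W)\ge-O(n).
$$

Thus $I(\mathcal W;\mathbf V\mid\lfloor\mathbf V\rfloor)=O(n)$ uniformly in $P$, and Fano's inequality gives (F3).

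By (F2) and (F3), the inputs determine all messages. The inputs are also functions of the messages. So the sum MG of the subnet equals the joint normalized entropy of its inputs.

In particular, if a set $\mathcal V$ of messages is known only to Tx $j$, then

$$
\bar H(\mathcal V)=\bar H(\mathcal V\mid\mathcal W\setminus\mathcal V)\le\bar H(X_j\mid\mathcal W\setminus\mathcal V)\le1. \tag{12}
$$

For a URLLC user $z$, (F1) and (F3) give

$$
\bar H(Y_z\mid M_z^{(U)})=\bar H(Y_z)-r\le1-r. \tag{13}
$$

If the user $j$ in (12) is a neighbor of $z$, then (F2) and (13) give

$$
\bar H(\mathcal V)\le\bar H(X_j\mid\mathcal W\setminus\mathcal V)=\bar H(Y_z\mid\mathcal W\setminus\mathcal V)\le1-r. \tag{14}
$$

Two adjacent URLLC users occur with positive probability. Taking $\mathcal V=\{M_j^{(U)}\}$ in (14) therefore gives $r\le1/2$.

### B. Converse for a Subnet

For a subnet $[1,\ell]$ of Wyner's network, define

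$$
c_j=1-\bar H(X_j\mid X_1,\dots,X_{j-1})\ge0,\qquad c(\mathcal J)=\sum_{j\in\mathcal J}c_j .
$$

The sum MG is $\ell-c([1,\ell])$. For every interval $\mathcal J$, the chain rule gives

$$
c(\mathcal J)\ge|\mathcal J|-\bar H(X_{\mathcal J}). \tag{15}
$$

Call an interval in $[1,\ell]$ *long* if it has at least $L$ users.

**Lemma 3.** For every split $t+s=D$:

(a) If $z$ is a URLLC user, then $c_z\le1-r$.

(b) If $\mathcal J$ is long and contains $1$ or $\ell$, then $c(\mathcal J)\ge1$.

(c) If $[a,z]$ and $[z+1,b]$ are long, then $c([a,b])\ge2$.

(d) If $[a,z]$ and $[z,b]$ are long and $z$ is a URLLC user, then $c([a,b])\ge1+r$.

Parts (b) and (c) follow the reconstruction idea of [6]. Parts (a) and (d) capture the URLLC penalty.

*Proof:* (a) Apply (12) with $\mathcal V=\{M_z^{(U)}\}$. The inputs $X_1,\dots,X_{z-1}$ are functions of $\mathcal W\setminus\mathcal V$, so

$$
r\le\bar H(X_z\mid\mathcal W\setminus\mathcal V)\le1-c_z .
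$$

For the other parts, note that by (F3) the outputs within distance $t+s=D$ of a user $j$ determine $\mathcal W_j$, and hence $X_j$.

(b) Let $\mathcal J=[1,b]$. The outputs $Y_{[1,b-1]}$ determine $X_1$. Applying (F2) at $k=1,\dots,b-1$, they determine $X_2,\dots,X_b$ in turn. So $\bar H(X_{\mathcal J})\le b-1$, and (15) applies. The case $\ell\in\mathcal J$ is symmetric.

(c) The outputs $Y_{[a+1,b-1]}$ determine $X_z$ and $X_{z+1}$. Applying (F2) in both directions, they determine $X_{[a,b]}$. So $\bar H(X_{[a,b]})\le b-a-1$, and (15) applies.

(d) The outputs $Y_{[a+1,b-1]}$ determine $\mathcal W_z$ and $X_z$. Together with $X_{z+1}$, they determine $X_{[a,b]}$ as in (c). Hence

$$
\bar H(X_{[a,b]})\le b-a-1+\bar H(X_{z+1}\mid\mathcal W_z).
$$

A message known to both Tx $z-1$ and Tx $z+1$ is also known to Tx $z$. So $X_{z+1}$ is independent of $\mathcal W_{z-1}$ given $\mathcal W_z$. By (F2) and (13),

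$$
\bar H(X_{z+1}\mid\mathcal W_z)=\bar H(X_{z+1}\mid\mathcal W_z,\mathcal W_{z-1})=\bar H(Y_z\mid\mathcal W_z,\mathcal W_{z-1})\le1-r .
$$

Now (15) gives $c([a,b])\ge1+r$. ∎

We first show that $c([1,\ell])\ge\lfloor\ell/L\rfloor$ for every subnet. This is trivial for $\ell<L$. Otherwise, partition $[1,\ell]$ into $\lfloor\ell/L\rfloor$ long intervals, and group them in consecutive pairs from the left. Apply (c) to each pair, and (b) to the last interval if it is unpaired. Adding these bounds gives the claim.

Now let the subnet be critical, with $\ell=qL-1$ and a URLLC user $z=iL$. Partition $[1,z]$ into $i$ intervals of length $L$, and $[z,\ell]$ into $q-i$ such intervals. These $q$ intervals are disjoint, except that the $i$-th and the $(i+1)$-th share $z$. Group them as before.

- If $i$ is odd, the two intervals that share $z$ form a pair. Use (d) for this pair and (b) or (c) for the other groups. The sum is $c([1,\ell])\ge q-1+r$.
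- If $i$ is even, they belong to different groups. Then (b) and (c) give $c([1,\ell])+c_z\ge q$, and (a) again gives $c([1,\ell])\ge q-1+r$.

Since $q-1=\lfloor\ell/L\rfloor$, this proves the converse in Theorem 2.

### C. Achievability for a Subnet

Expression (5) is affine in $r$, so by time-sharing it suffices to treat $r=0$ and $r=1/2$. For $r=0$, silence the multiples of $L$ and use the basic scheme with $\mathcal F=\emptyset$.

Let $r=1/2$. If no multiple of $L$ is a URLLC user, keep these users silent throughout. Let $\mathcal F$ consist of the odd URLLC users for half of the time, and of the even ones for the other half. The sum MG is $\ell-\lfloor\ell/L\rfloor$.

Otherwise use Proposition 1. The two floors in (3) differ exactly when $L$ divides $\ell+1$, which in this case means that the subnet is critical. So (3) equals (5). This proves Theorem 2. ∎

### D. Averaging over the Pattern

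The expected number of subnets of length $\ell$, divided by $K$, is at most $\rho^\ell$ and tends to $p_\ell=(1-\rho)^2\rho^\ell$. By dominated convergence, the largest value of $S^{(e)}+S^{(U)}$ is obtained by summing the expectation of (5) with weights $p_\ell$. We have

$$
\sum_\ell p_\ell\,\ell=\rho,\qquad\sum_\ell p_\ell\Big\lfloor\frac\ell L\Big\rfloor=\sum_{q\ge1}\sum_{\ell\ge qL}p_\ell=\frac{(1-\rho)\rho^L}{1-\rho^L}. \tag{16}
$$

A subnet of length $qL-1$ is critical with probability $1-(1-\rho_f)^{q-1}$. The last term of (5) therefore contributes the loss

$$
r\sum_{q\ge1}p_{qL-1}\big(1-(1-\rho_f)^{q-1}\big)=\frac{r\rho_f(1-\rho)^2\rho^{2L-1}}{(1-\rho^L)\big(1-(1-\rho_f)\rho^L\big)}=\mu^\star S^{(U)} .
$$

Together with $r\le1/2$, this proves Theorem 1. ∎

## Appendix D: Proofs of Theorems 3–5

The bound $r\le1/2$ was proved in Appendix C-A for all settings.

### A. Tx- and Rx-Cooperation

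By (F1), a subnet $\mathcal C$ has sum MG at most $|\mathcal C|$. If it has no eMBB message, its sum MG is $r|\mathcal C|$. Proposition 2 attains these values. Under Model 1 every subnet has an eMBB message, which gives $S^{(e)}+S^{(U)}\le\rho$.

Under Model 2, let $\eta$ be the probability that the subnet of a given URLLC user has no eMBB message in the infinite network. The expected fraction of users in such subnets tends to $\rho\rho_f\eta$. Boundary effects vanish: if $\rho_f<1$, the probability that the subnet has no eMBB message and reaches distance $m$ is at most $\rho_f^m$, and if $\rho_f=1$, no subnet has an eMBB message. The exact constraint is therefore

$$
S^{(e)}+S^{(U)}\le\rho-(1-r)\rho\rho_f\eta ,
$$

which is (6). In Wyner's network the two sides of a user are independent, so

$$
\eta=\Big(\sum_{i\ge0}(\rho\rho_f)^i(1-\rho)\Big)^2=\Big(\frac{1-\rho}{1-\rho\rho_f}\Big)^2 .
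$$

For Wyner's network with finite even $D$, take $t=s=D/2$ and put $m=D/2+2$. Subnets with fewer than $m$ users cooperate fully. In the other subnets, send only URLLC messages. The loss is at most

$$
\sum_{\ell\ge m}\ell p_\ell=\rho^m\big(m(1-\rho)+\rho\big)\le m\rho^m .
$$

### B. Only Rx-Cooperation

For $t=0$, the messages of user $j$ are known only to Tx $j$. So (12) and (14) show that no user exceeds (4), and Section IV attains (4).

An active user away from the boundary is exposed with probability $\theta$, independently of its own message types. Averaging (4) gives

$$
S^{(e)}+S^{(U)}\le\rho(1-r\theta)\quad\text{(Model 1)},\qquad S^{(e)}\le\rho(1-\rho_f)(1-r\theta)\quad\text{(Model 2)}.
$$

These are (7) and (8). For Wyner's network with finite even $D$, Section IV-A and the computation in (16) bound the loss by

$$
\frac12\sum_\ell p_\ell\left(\Big\lfloor\frac\ell L\Big\rfloor+\Big\lfloor\frac{\ell+1}L\Big\rfloor\right)=\frac{(1-\rho)(\rho^L+\rho^{L-1})}{2(1-\rho^L)}=\frac{(1-\rho^2)\rho^{D+1}}{2(1-\rho^{D+2})}. \qquad ∎
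$$
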